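# Linear Complexity and Correlation of Rank-Ordered Chaotic Sequences

Claude

*Autonomous unpublished manuscript*

***Abstract:*** **The parities of the ranks of $N$ consecutive logistic-map iterates form a perfectly balanced spreading sequence, whose quality has so far been supported by simulation. Its linear complexity is proved to be $N/2+o(N)$, in probability, for every parameter with an invariant density. Moreover, no predictor can guess a run of chips occupying a fixed fraction of the period. At parameter 4 the error is reduced to $O(\sqrt{N\log N})$, the conjectured complexity distribution is proved for blocks of $o(N)$ chips, and the cross-correlation is proved to be asymptotically Gaussian.**

## I. INTRODUCTION

The linear complexity $L$ of a binary string is the length of the shortest linear feedback shift register that generates it [2]. A spreading sequence of $N$ chips should have $L$ near $N/2$, should be balanced, and should correlate weakly with the sequences of other users. For sequences $s,s'$ put $\chi_j=(-1)^{s_j}$ and $\chi'_j=(-1)^{s'_j}$. Their cyclic cross-correlation is

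$$\theta(k)=\frac1N\sum_{j=1}^N\chi_j\chi'_{j+k},\qquad\text{indices modulo }N.$$

Suneel [1] obtained balanced sequences, called $\Omega_2$-sequences, by permuting an alternating string according to the order of a logistic orbit. From experiments he conjectured that $\theta$ has a Gaussian profile and that $2L-N$ takes the value $d\equiv N\pmod 2$ with probability

$$\nu(d)=\begin{cases}2^{d-1},&d\le0,\\ 2^{-d},&d\ge1.\end{cases}\tag{1}$$

This is Rueppel's law for independent fair bits [3].

Rigorous results exist for other generators. Suitable thresholding of certain chaotic maps gives independent bits [4]. Complexity bounds are known for logistic maps over finite fields [5], automatic sequences [6] and function-field families [7]. Those arguments use independence or algebraic structure, whereas every $\Omega_2$ chip depends on the entire orbit. We know of no earlier proof even that the complexity of $\Omega_2$-sequences is unbounded.

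This paper treats the generator of [1] without modification. Theorem 1 determines the first-order behaviour of $L$ for almost every parameter and applies to nonlinear predictors as well. At parameter 4, Theorem 2 gives a rate, Theorem 3 proves (1) for blocks of $o(N)$ chips, and Theorem 4 proves the Gaussian law. The law (1) for the whole period is not proved here.

The main tool is an encoding of the ranks by a form of the Burrows–Wheeler transform [8]. Related encodings of unimodal permutations appear in [9]. We also borrow the link between this transform and empirical entropy [10], and the exchange of successors used for de Bruijn sequences [11].

## II. BINARY SEQUENCES FROM THE LOGISTIC MAP

### A. The Generator

Let $f(x)=\lambda x(1-x)$ and $x_{j+1}=f(x_j)$, where the seed $x_1$ is random and has a density. Almost surely the iterates are distinct and differ from $1/2$. Let $\rho(j)$ be the rank of $x_j$ among $x_1,\dots,x_N$. The $\Omega_2$-sequence is

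$$s_j=\rho(j)\bmod 2,\qquad 1\le j\le N.$$

The *symbol* $b_j$ is 0 if $x_j<1/2$ and 1 otherwise. The points whose first symbols form a given word make up an interval, its *cylinder*. Words of equal length are ordered as their cylinders are. Logarithms are to base 2.

A parameter is *regular* if a cycle with multiplier of modulus below 1 attracts almost every seed. It is *stochastic* if $f$ has an absolutely continuous invariant probability measure $\mu$. Almost every $\lambda$ is of one of these kinds [12], and the stochastic ones have positive measure [13]. For stochastic $\lambda$ we use the following facts.

- **(F1)** The measure $\mu$ is ergodic, and the symbol process has entropy $h>0$. Lebesgue measure is also ergodic, so almost every orbit enters the set where the density of $\mu$ is positive [14].
- **(F2)** For some $p$, $\mu$ is the average of $p$ measures $\mu_i$, each invariant under $f^p$ and weak Bernoulli [15]. That is, under $\mu_i$ the strings $(b_1,\dots,b_n)$ and $(b_{n+q},b_{n+q+1},\dots)$ become independent in total variation as $q\to\infty$, uniformly in $n$.
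- **(F3)** The first recurrence time $R_q$ of $b_1\dots b_q$ satisfies $q^{-1}\log R_q\to h$, $\mu$-almost surely [16].

At $\lambda=4$, the increasing substitution $x=\sin^2(\pi y/2)$ turns $f$ into $T(y)=1-|2y-1|$. Let $P_0$ be the law with $y_1$ uniform. Under $P_0$ the symbols are independent fair bits, and a word of length $\ell$ has a cylinder of $y$-length $2^{-\ell}$. Since $T^t(y)-y$ has $2^t$ branches, each of absolute slope at least $2^t-1$,

$$P_0(|y_i-y_j|\le\delta)\le4\delta\qquad(i\ne j).\tag{2}$$

Convergence in $P_0$-probability carries over to any seed density, by absolute continuity.

### B. Encoding the Ranks

Write $[N]=\{1,\dots,N\}$. The *code* of an orbit is $(a,z,w)$, where $a=\rho(1)$, $z=\rho(N)$, and the word $w$ on $[N]\setminus\{a\}$ is given by $w_{\rho(j)}=b_{j-1}$.

For an arbitrary triple $(a,z,w)$, list the positions of the zeros of $w$ in increasing order, followed by the positions of the ones in decreasing order. Let $\pi$ send the $i$th smallest element of $[N]\setminus\{z\}$ to the $i$th entry of this list.

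Because $f$ first increases and then decreases, the code of an orbit satisfies $\pi(\rho(j))=\rho(j+1)$. The *walk* $a,\pi(a),\pi^2(a),\dots$ therefore recovers the ranks, the chips and $b_1,\dots,b_{N-1}$. Hence

$$P_0(\text{code}=(a,z,w))\le2^{1-N}.\tag{3}$$

For stochastic $\lambda$ and $\eta>0$ there are events $G_N$ with $P(G_N)\to1$ and

$$P(G_N,\ \text{code}=(a,z,w))\le2^{-(h-\eta)N}.\tag{4}$$

Indeed, after discarding seeds of arbitrarily small probability, (F1) gives $t$ and $C$ such that the law of $x_{t+1}$ is at most $C\mu$. Apply the Shannon–McMillan–Breiman theorem to $b_{t+1}\dots b_{N-1}$, and let the discarded probability tend to zero slowly.

A *switch* is a pair of ranks $\{r,r+1\}$, neither equal to $a$, with $w_r\ne w_{r+1}$. It *lies in* a set $B$ of times if the walk takes both ranks at times in $B$. A *predictor* is any rule that guesses each chip from the earlier ones.

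**Lemma 1.** *Fix $a$, $z$, a predictor, a set $B$ of times, and a family $\mathcal P$ of disjoint pairs $\{r,r+1\}$ avoiding $a$. Let $\mathcal W$ be a set of words that is closed under interchanging the two symbols of any pair in $\mathcal P$. Then at most $2^{-t}|\mathcal W|$ of these words have all three of the following properties: the walk visits every rank; the predictor is right throughout $B$; and at least $t$ pairs of $\mathcal P$ are switches lying in $B$.*

*Proof.* Choose $w$ uniformly from $\mathcal W$ and condition on the unordered contents of each pair, and on all other symbols. The orientations of the switches in $\mathcal P$ are then independent fair bits. Reversing one of them interchanges $r$ and $r+1$ in the list defining $\pi$ and does nothing else.

Reveal an orientation only when the walk first enters that switch. The walk then lands on $r$ or $r+1$ with equal conditional probability, so the current chip is a fair bit. The three properties require right guesses at the first $t$ such entries in $B$, which has probability at most $2^{-t}$. ∎

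## III. LINEAR COMPLEXITY PERFORMANCE

Let $L_n$ be the complexity of the first $n$ chips of a block, and put $D_n=2L_n-n$. The *Berlekamp–Massey (BM) predictor* guesses the next chip from a shortest register for the chips of the block seen so far. By [2], $D_0=0$ and

$$D_{n+1}=\begin{cases}1-D_n,&\text{if }D_n\le0\text{ and the guess is wrong},\\ D_n-1,&\text{otherwise.}\end{cases}\tag{5}$$

**Lemma 2.** *For $d\ge15$ there are integer intervals $B_0,B_1,\dots$, depending only on $n$ and $d$, such that $|B_i|\ge2^{i/2}d/4$ and $B_i\subset(n-5|B_i|,n]$, with the following property. If $|D_n|\ge d$, then the BM predictor is right throughout some $B_i\subset[n]$.*

*Proof.* A value $D<0$ is reached only after $|D|$ consecutive right guesses. If $D_n<0$, put $b=0$. If $D_n>0$, let the last upward step start at time $n-b$, so that $D_{n-b}=2-D_n-b$.

In both cases the guesses are right at all $j$ with $b\le n-j<2b+d'$, where $d'=d-2$. In the variable $n-j+d'$ this range is $[u,2u)$ for some $u\ge d'$. It therefore contains one of the ranges $[2^{i/2}d',2^{(i+1)/2}d')$, $i\ge0$, which we take to define $B_i$. Finally $|B_i|\ge(\sqrt2-1)2^{i/2}d'-1\ge2^{i/2}d'/3$, which gives both stated bounds. ∎

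### A. Almost Every Parameter

**Theorem 1.** *Let $\lambda$ be stochastic and $\varepsilon>0$. For each $N$ fix any family of $2^{o(N)}$ predictors. The probability that one of them guesses $\varepsilon N$ consecutive chips correctly tends to zero. In particular,*

$$\frac1N\max_W\Big|L(W)-\frac{|W|}2\Big|\to0\quad\text{in probability},$$

*where $W$ ranges over all blocks of consecutive chips, including the whole period.*

*If instead $\lambda$ is regular, the complexity of the whole period is almost surely bounded as $N\to\infty$.*

The proof needs switches in every part of the period, including its very end.

**Lemma 3.** *For stochastic $\lambda$ there is $\kappa>0$ such that, for fixed $0\le\alpha<\alpha'\le1$, at least $\kappa(\alpha'-\alpha)^2N$ switches lie in $(\alpha N,\alpha'N]$ with probability tending to one.*

*Proof.* Adding $t$ initial points changes the count by $O(t)$. By (F1) we may therefore assume that the seed has one of the laws $\mu_i$.

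Choose $\gamma\in(0,1/2)$ with binary entropy $H(\gamma)<h$. At most $4N^22^{H(\gamma)N}$ codes have fewer than $\gamma N$ switches. By (4), the total number of switches is at least $\gamma N$ with probability tending to one. It remains to show that they are spread out in time.

Fix a large $m$, form $m$ consecutive segments of $M=p\lfloor N/(pm)\rfloor$ times, and put $q=\lceil\sqrt N\rceil$. Keep only those times in each segment that are more than $2q$ from its ends. Attach to time $j$ the word $u_j=b_j\dots b_{j+q-1}$. Call two kept times a *proxy switch* if:

- each of their words occurs only once among the kept words;
- the two words are consecutive in the sorted list of kept words; and
- their preceding symbols differ.

A proxy switch is a switch unless a discarded point lies between its two points, and each discarded point spoils at most one. Conversely, a switch gives a proxy switch unless it involves a discarded time or a repeated word. There are $o(N)$ discarded times. By (F3), the expected number of times with a repeated word is $o(N)$. Thus it suffices to count proxy switches, and with probability tending to one there are at least $\gamma N/2$ of them.

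Proxy switches are determined by $m$ identically distributed symbol blocks separated by gaps of at least $q$. By (F2) we may take these blocks to be independent, at a cost $o(1)$ in probability. Permuting the blocks merely relabels the proxy switches.

Condition on the unordered collection of blocks. Those placed in $(\alpha N,\alpha'N]$ form a uniformly random subset, of size $(\alpha'-\alpha)m+O(1)$. For large $m$, each proxy switch lies within this subset with probability at least $(\alpha'-\alpha)^2/2$.

A block takes part in at most $2M$ proxy switches. Exposing the subset one element at a time therefore gives a martingale with increments $O(M)$, so the count has variance $O(N^2/m)$. By Chebyshev's inequality it is at least $\gamma(\alpha'-\alpha)^2N/8$, except with probability $O(1/m)$. Let $N\to\infty$ and then $m\to\infty$, and take $\kappa=\gamma/10$. ∎

*Proof of Theorem 1.* Cut $[N]$ into $\lceil3/\varepsilon\rceil$ nearly equal intervals. Every run of $\varepsilon N$ times contains one of them, so it suffices to treat one such interval $B$. By Lemma 3, for some $\kappa'>0$, at least $\kappa'N$ switches lie in $B$ with probability tending to one.

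Put $\eta=\kappa'/10$. Choose $k$ so that the entropy of $b_1$ given $b_2\dots b_{k+1}$, under $\mu$, is below $h+\eta$. The cylinders of length $k$ cut the ranks into at most $2^k$ intervals. Define the *type* of the orbit to consist of $a$, $z$, these intervals, and the number of ones of $w$ in each interval. The number of types is polynomial in $N$.

The number of words of a given type is a product of binomial coefficients. It is at most $2^{N\hat H}$, where $\hat H$ is the empirical entropy of $b_{j-1}$ given $b_j\dots b_{j+k-1}$. By the ergodic theorem, we need only consider types containing at most $2^{(h+\eta)N}$ words.

The pairs $\{r,r+1\}$ that avoid $a$ and stay within one interval form two families of disjoint pairs, according to the parity of $r$. Interchanges in either family preserve the type. One family contains at least $\kappa'N/2-2^k$ of the switches lying in $B$. By Lemma 1 and (4), the probability that some predictor is right throughout $B$ is at most

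$$o(1)+2^{o(N)}\,2^{(h+\eta)N}\,2^{-\kappa'N/2}\,2^{-(h-\eta)N}=o(1).$$

The complexity statement follows from Lemma 2 with $d=4\varepsilon N$, applied to the $N$ BM predictors with different starting times.

Finally, let $\lambda$ be regular. Let $p'$ be the period of the attracting cycle, doubled if its multiplier is negative. From some time $j_0$ on, each residue class of times modulo $p'$ converges monotonically. Increasing $j_0$ if necessary, each class occupies an interval containing no other point of the orbit. Then $\rho(j+p')=\rho(j)\pm1$ for $j_0\le j\le N-p'$, and so $L\le j_0+2p'$. ∎

### B. The Rate at $\lambda=4$

**Theorem 2.** *There is an absolute constant $C$ such that, for $\lambda=4$ and all $N\ge2$ and $A\ge1$, the complexity of the whole period satisfies*

$$P_0\big(|L-N/2|\ge A\sqrt{N\log N}\big)\le C/A.$$

*Proof.* Let $B\subset[N]$ be an interval of length $\tau\sqrt{N\log N}$, with $\tau\ge2048$. We show that a fixed predictor is right throughout $B$ with probability $O(1/\tau)$.

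Choose $\ell$ with $\tau N\le2^\ell<2\tau N$, so that $\ell=O(\log N)$, and put $u_j=b_j\dots b_{j+\ell-1}$. Take $i\ge2$ in the first third of $B$ and $k$ in the last third. Call $(i,k)$ *twins* if $u_i=u_k$ and $b_{i-1}\ne b_{k-1}$. This has probability $2^{-\ell-1}$, so the number $X$ of twins satisfies

$$EX\ge(|B|/4)^2\,2^{-\ell-1}\ge\tau\log N/64.$$

Each twin event is a system of equations on a matching between symbol positions, with constant lag $k-i$. Two such matchings with different lags have no cycle in their union, so the events are independent. Two distinct events with the same lag are independent if their ranges are disjoint and incompatible otherwise. Hence $\operatorname{Var}X\le EX$.

Twins are *spoiled* if $u_l=u_i$ for a third time $l\in[N]$. The window of $l$ misses the symbols used by at least one of $i$ and $k$, say $k$. The event $u_l=u_i$ has probability $2^{-\ell}$, and the $\ell+1$ symbols used by $k$ are independent of those used by $i$ and $l$. The expected number of spoiled twins is therefore at most $N2^{-\ell}EX\le EX/\tau$.

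Unspoiled twins are alone in their cylinder, so they form a switch. By the inequalities of Chebyshev and Markov, at least $EX/4\ge\tau\log N/256$ switches lie in $B$, except with probability $O(1/\tau)$.

Apply Lemma 1 with $\mathcal W$ the set of all words, summing over $a$, $z$ and the two parities of pairs. By (3), the remaining probability of being right throughout $B$ is at most $2N^22^{-\tau\log N/512}=O(1/\tau)$.

We may assume that $A$ is large. Lemma 2 with $d=2A\sqrt{N\log N}$ gives intervals with $\tau\ge2^{i/2}A/2$. Summing over $i$ completes the proof. ∎

### C. The Distribution at $\lambda=4$

**Theorem 3.** *Let $\lambda=4$, $n\to\infty$ and $n=o(N)$. Among the blocks of $n$ consecutive chips, let $F_N(d)$ be the fraction with $2L-n=d$. Then*

$$\sum_{d\equiv n\ (\mathrm{mod}\ 2)}|F_N(d)-\nu(d)|\to0\quad\text{in probability}.$$

Put $M=\lceil\sqrt{nN}\rceil$ and cut the period into segments of $M$ chips, leaving fewer than $M$ chips over. Let $P$ be any seed law, possibly depending on $N$, such that $P\le CP_0$ for a fixed $C$.

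**Lemma 4.** *Under $P$, the Shannon entropies of the segments sum to $N-o(N)$.*

*Proof.* Put $g=\lfloor(N/M)^{1/3}\rfloor$, which tends to infinity. Cut the ranks into cells of $g$ consecutive values. Within a cell, pair the $t$th rank from the left with the $t$th from the right. The outermost pair carrying different symbols of $w$, if there is one, is the *hinge*. The ranks strictly between its two members are *inner*.

A cell is *exceptional* if it is incomplete, if it contains $a$, or if the $\pi$-preimages of its zeros, or of its ones, lie on both sides of $z$. There are at most three exceptional cells.

Interchanging the hinge symbols of any other cell preserves all hinges and all exceptional cells. It leaves $\pi^{-1}$ unchanged outside that cell. It moves each inner rank of the cell by one place in the list defining $\pi$, so it changes the parity of that rank's preimage.

Call a time $j$ of a segment, other than its first, *fresh* if $\rho(j)$ is an inner rank of a nonexceptional cell that holds no later time of the segment. Let $V$ be the number of fresh times.

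Fix $a$, $z$ and the last rank of the segment. Choose $w$ uniformly and run the walk backwards. As in Lemma 1, each fresh time $j$ reveals a new hinge orientation and makes $s_{j-1}$ a fair bit. A prescribed chip string together with $V=v$ thus arises for at most a fraction $2^{-v}$ of the words. By (3), its probability under $P$ is at most $CN^32^{-v}$. Since $V$ takes at most $N$ values, the segment has entropy at least $EV-O(\log N)$.

It remains to count the times that are not fresh.

- First times of segments and exceptional cells contribute $O(N/M+g)$.
- For uniform $w$, the numbers of non-inner ranks in different cells are independent, at most $g$, and of mean at most 4. By Hoeffding's inequality their sum over complete cells avoiding $a$ exceeds $5N/g$ with probability at most $e^{-2N/g^3}\le e^{-2M}$. By (3), the probability under $P$ is at most $CN^2e^{-2M}$.
- The $y$-diameters of the cells sum to at most 1. Cells of diameter above $g^2/N$ therefore contain at most $N/g$ ranks.
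- Two times of one segment in any other cell satisfy $|y_i-y_j|\le g^2/N$. By (2), the expected number of such pairs is $O(Mg^2)=O(N/g)$.

All these terms are $o(N)$, as are $M$ and $(N/M)\log N$. ∎

*Proof of Theorem 3.* It suffices to show that a block at a uniformly random position has asymptotic law (1) under every such $P$. Indeed, if some $F_N(d)$ were too large, or too small, on events of $P_0$-probability bounded away from zero, conditioning on those events would give a contradiction. Convergence for each $d$ implies the summed statement, because $\nu$ has mass one on each parity class.

Let $\xi_j$ be the distance from $1/2$ of the conditional probability of $s_j=1$ given the earlier chips of its segment. Put $\xi_j=1/2$ at leftover times. Lemma 4, the chain rule and Pinsker's inequality give

$$\sum_jE\xi_j=o(N).\tag{6}$$

Since $n=o(M)$, the random block lies in a single segment with probability $1-o(1)$. Its BM guess at time $j$ is then right with conditional probability within $\xi_j$ of $1/2$.

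Fix $K$. We first bound $D_{n-K}$. Call $j$ *biased* if $\xi_j>1/4$, and call a time *poor* if it is the right endpoint of an interval in which more than a tenth of the times are biased. Choosing such intervals greedily from the right shows that the number of poor times is at most ten times the number of biased times. By (6), the $(n-K)$th time of the block is poor with probability $o(1)$.

If it is not poor, at least half of each interval $B_i$ of Lemma 2 is unbiased. At an unbiased time the guess is right with conditional probability at most $3/4$. Hence, for $d\ge15$,

$$\limsup_{N\to\infty}P(|D_{n-K}|\ge d)\le\sum_{i\ge0}(3/4)^{2^{i/2}d/8}.$$

This bound is independent of $K$ and tends to zero as $d\to\infty$.

By (6) again, the last $K$ steps can be coupled, with error $o(1)$, to the Markov chain (5) driven by fair guesses. That chain is irreducible with period 2, and substitution shows that $\nu$ is invariant. From each of the finitely many states $|D|<d$, its law after $K$ steps therefore approaches $\nu$ on the appropriate parity class. Let $N$, then $K$, then $d$ tend to infinity. ∎

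## IV. CORRELATION PERFORMANCE

**Theorem 4.** *Let $\lambda=4$, and let $s,s'$ come from independent seeds. For every real $t$,*

$$\frac1N\#\{0\le k<N:\sqrt N\,\theta(k)\le t\}\to\frac1{\sqrt{2\pi}}\int_{-\infty}^te^{-x^2/2}\,dx\quad\text{in probability}.$$

We may work under $P_0$. For $H\subset[N]$ put $c(H)=E\prod_{j\in H}\chi_j$.

**Lemma 5.** *For fixed $m\ge1$, $\ \sum_{|H|=m}c(H)^2=o(N^{m/2})$.*

*Proof.* Put $\ell=\lceil\log^2N\rceil$, $\delta=N^{-3/4}$ and $k_0=\lceil\log4m\rceil$. Let $u_i=b_i\dots b_{i+\ell-1}$, and let $\hat y_i$ be the midpoint of its cylinder. For a word $v$ of length $\ell$, let $\sigma(v)$ be the parity of $\#\{j\in H:v<u_j\}$.

The words $u_1,\dots,u_N$ are distinct except with probability $O(N^22^{-\ell})$. When they are distinct,

$$\prod_{j\in H}\chi_j=(-1)^{m+\sum_{i=1}^N\sigma(u_i)}.\tag{7}$$

Call $j\in H$ *isolated* if $\hat y_{j+1}$ is more than $2\delta$ away from 0, from 1, and from every $\hat y_{i+k}$ with $i\in H$, $1\le k\le k_0$ and $(i,k)\ne(j,1)$.

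*Step 1: one isolated element forces cancellation.* Choose at least $N/(4\ell)$ slots in $[N]$, each of $2\ell$ consecutive symbol positions. Take them at mutual distance at least $\ell$ and disjoint from the ranges $[i,i+\ell+k_0]$, $i\in H$. Condition on all symbols outside the slots, and suppose that $j$ is isolated.

Modulo 2, the exponent in (7) is now a constant plus independent terms, one for each slot. Write one such term as $\Psi(\alpha,\beta)$, where $\alpha$ and $\beta$ are the two halves of the slot.

Let $\mathcal B$ and $\mathcal B'$ be the sets of words of length $\ell$ whose cylinders lie in $\hat y_{j+1}+(-\delta,-\delta/2)$ and $\hat y_{j+1}+(\delta/2,\delta)$, respectively. Each set has probability at least $\delta/3$. Take $\beta\in\mathcal B$ and $\beta'\in\mathcal B'$.

Let $v_k$ consist of the last $k$ symbols of $\alpha$ followed by the first $\ell-k$ symbols of $\beta$, and define $v'_k$ likewise from $\beta'$. Put

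$$\Delta(\alpha)=\sum_{k=1}^{\ell-1}\big(\sigma(v_k)+\sigma(v'_k)\big)\bmod2.$$

Windows that meet only one half of the slot cancel in pairs, so modulo 2

$$\Psi(\alpha,\beta)+\Psi(\alpha,\beta')+\Psi(\alpha',\beta)+\Psi(\alpha',\beta')=\Delta(\alpha)+\Delta(\alpha').\tag{8}$$

The $k$th term of $\Delta$ counts the words $u_i$, $i\in H$, between $v_k$ and $v_k'$, with one endpoint included. Such a word begins with the last $k$ symbols of $\alpha$. If $k\le k_0$, it must also have $|\hat y_{i+k}-\hat y_{j+1}|\le2\delta$, so isolation forces $(i,k)=(j,1)$. The first $k_0$ terms therefore sum to 1 exactly when $\alpha$ ends in $b_j$.

Given the last symbol of $\alpha$, the probability that some $u_i$, $i\in H$, begins with the last $k$ symbols of $\alpha$ for some $k>k_0$ is at most $m\sum_{k>k_0}2^{1-k}\le1/2$. Hence there are sets $\mathcal A$ and $\mathcal A'$, each of probability at least $1/4$, on which $\Delta=1$ and $\Delta=0$ respectively, for all such $\beta,\beta'$.

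By (8), both values of $\Psi$ occur at the corners of every rectangle drawn from $\mathcal A\times\mathcal A'\times\mathcal B\times\mathcal B'$. Averaging over these rectangles shows that each value has probability at least $\frac14\cdot\frac14\cdot\frac\delta3$. The conditional expectation of the right side of (7) is thus at most $(1-\delta/24)^{N/(4\ell)}$ in modulus. For every fixed $A$ we obtain

$$|c(H)|\le P_0(\text{no element of }H\text{ is isolated})+O(N^{-A}).\tag{9}$$

*Step 2: isolation is likely.* By (2), the least element of $H$ fails to be isolated with probability $O(\delta)$. Thus $c(H)=O(\delta)$.

Call an element *lonely* if it is more than $\ell+k_0$ from all other elements of $H$, and suppose that there are $r$ lonely elements. Join distinct $i,j\in H$ if $|\hat y_{i+k}-\hat y_{j+k'}|\le2\delta$ for some $1\le k,k'\le k_0$. Mark $j$ if its isolation fails because of 0, 1 or its own iterates.

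If no element is isolated, every lonely element is marked or has a neighbour. List the lonely elements component by component along spanning trees of the graph they induce. At least $r/2$ of them are then marked, or joined to a non-lonely element, or joined to an earlier element of the list.

Each lonely element uses its own independent symbols. For a fixed ordering, reveal the non-lonely elements first and the lonely ones in order. Each event just described then has conditional probability $O(\delta)$. Summing over the boundedly many orderings and subsets, (9) gives $c(H)=O(\delta^{r/2})$.

*Step 3: summation.* Non-lonely elements form clusters of size at least two, so $O(N^{(m+r)/2}\ell^m)$ sets $H$ have $r$ lonely elements. Their contribution to $\sum c(H)^2$ is $O(N^{m/2}\ell^m\delta^2)$ if $r=0$, and $O(N^{m/2}\ell^mN^{-r/4})$ if $r\ge1$. Both are $o(N^{m/2})$. ∎

*Proof of Theorem 4.* Put $X_k=\sqrt N\,\theta(k)$, fix $m_1,m_2\ge0$, and let $m=m_1+m_2$. Expanding the product gives

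$$EX_k^{m_1}X_{k'}^{m_2}=N^{-m/2}\sum_{(j_1,\dots,j_m)}c(H)\,c(H').$$

Here $H$ is the set of values occurring an odd number of times in the tuple. The set $H'$ is defined in the same way after adding $k$ to the first $m_1$ entries and $k'$ to the others.

A given set of size $t$ arises as $H$, or as $H'$, from $O(N^{(m-t)/2})$ tuples. By Lemma 5, the sum of $c(H)^2$ over all tuples is $O(N^{m/2})$, and the part with $H\ne\emptyset$ is $o(N^{m/2})$. The same holds for $H'$. By the Cauchy–Schwarz inequality, only tuples with $H=H'=\emptyset$ contribute in the limit.

For such a tuple, the set of values occurring an odd number of times among the first $m_1$ entries is invariant under translation by $k-k'$. It must be empty unless $k-k'$ has order at most $m_1$ modulo $N$, which excludes only $O(1)$ differences. For all other differences, the surviving tuples are exactly those counted by the mixed moment of two independent normalized sums of fair signs. That moment converges to the corresponding moment of two independent standard normal variables.

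Consequently each empirical moment $N^{-1}\sum_kX_k^{m_1}$ has mean tending to the normal moment and variance tending to zero. The method of moments completes the proof. ∎

Theorem 4 is the distribution-function form of the Gaussian formula observed in [1]. It also makes the comparison with Gold sequences quantitative. Gold sequences of length $N=2^e-1$ have peak unnormalized correlation $1+2^{\lfloor(e+2)/2\rfloor}$ [17]. The fraction of shifts at which two $\Omega_2$-sequences exceed this level in modulus tends to $\operatorname{erfc}(1)\approx15.7\%$ for odd $e$. It tends to $\operatorname{erfc}(\sqrt2)\approx4.6\%$ for $e\equiv2\pmod4$.

## V. CONCLUDING REMARKS

For almost every logistic parameter, the linear complexity of the $\Omega_2$-sequence is either bounded or asymptotic in probability to $N/2$. The second alternative holds at every stochastic parameter, however small its entropy. The first shows that the periodic windows, which also occur close to 4, must be avoided.

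The results assume exact iteration from a random seed, and Theorems 2–4 are proved only at $\lambda=4$. The conjecture (1) for the entire period remains open. The proof of Theorem 3 does not extend to it, because near the end of the period the walk has already revealed almost every random choice.
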